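\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remas}[subsection]{Remarks}
\numberwithin{equation}{subsection}

\newcommand{\mA}{{\mathbb A}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cY}{{\mathscr Y}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\cond}{{\rm cond}}
\newcommand{\perf}{{\rm perf}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ou}{\overline{u}}

\begin{document}

\title{Universality of wild Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
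In characteristic zero, the curves of genus $g$ with a faithful action of a finite group $G$ form a smooth
stack. We determine, up to universal homeomorphism, which birational types and which singularities occur
in characteristic $p>0$: all of them do. For every variety of positive dimension over $\overline{\mF}_p$,
we construct $g$ and a solvable group $G$ such that each connected component of the moduli space has the
same perfection as a dense open subset of the variety. No ramification data are prescribed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{intro1}
Let $G$ be a finite group and $g\geq 2$ an integer. The Hurwitz stack $H_{g,G}$ classifies smooth projective
curves of genus $g$ with a faithful action of $G$. In characteristic zero it is smooth, and each of its
components is finite over a moduli stack of pointed curves. Diaz, Donagi and Harbater \cite{ddh} proved
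that every curve over $\overline{\mathbb Q}$ is birational to a Hurwitz space of covers of the projective
line. This leads to the problem of deciding which varieties of higher dimension are Hurwitz spaces.
In characteristic $p$ dividing the order of $G$, deformations can be obstructed, and one may also ask
which singularities occur.

\subsection{}\label{intro2}
The answers known in characteristic $p$ concern special groups or special ramification. Pries and Zhu
\cite{pz} described the components of the moduli space of Artin-Schreier curves, and Obus and Pries
\cite{op} the spaces of cyclic-by-tame local extensions with given ramification filtration. The components
of all these spaces are unirational. Bertin and M\'ezard \cite{bm} studied the deformation rings for cyclic
groups, and Cornelissen and Kato \cite{ck} computed those of ordinary curves; these rings can be singular.
For non-abelian $p$-groups, the possible ramification filtrations are themselves a subject of investigation
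(cf.\ \cite{hops,elder}). Gundlach and Seguin \cite{gs} wrote down equations for the extensions of
nilpotency class two with bounded last jump, and raised the question of the geometry of the resulting
varieties. We show that this geometry obeys no restriction, even for the whole space $H_{g,G}$.

We put $k=\overline{\mF}_p$, and write $X^\perf$ for the perfection of a scheme $X$ of characteristic $p$.

\begin{teo}\label{main}
Let $p$ be any prime, $X$ a scheme of finite type over $k$, and $\eta$ a non-closed point of $X$.
There exist an open neighborhood $U$ of $\eta$, a finite solvable group $G$ and an integer $g\geq 2$
such that $H_{g,G}$ is a scheme and $(H_{g,G}\otimes k)^\perf$ is $k$-isomorphic to a non-empty finite
disjoint union of copies of $U^\perf$.
\end{teo}

\begin{cor}\label{cor1}
Let $X$ be an integral $k$-scheme of finite type and of positive dimension. There exist $g$ and $G$ such that
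$H_{g,G}\otimes k$ is non-empty and each of its connected components has the same perfection as a dense
open subscheme of $X$.
\end{cor}

\begin{cor}\label{cor2}
Let $X$ be a $k$-scheme of finite type and $x$ a closed point of $X$. There exists a smooth projective curve
over $k$ with a faithful action of a finite group, whose universal equivariant deformation ring $R$
in characteristic $p$ satisfies
\[
R^\perf\simeq \bigl(\widehat{\co}_{X,x}[[s]]\bigr)^\perf.
\]
\end{cor}

\subsection{}\label{intro3}
The perfection determines the Zariski and \'etale topologies. Thus the deformation space of a smooth curve
with a group action can have any number of components, with any differences between their dimensions.
On the other hand, the perfection forgets nilpotents and inseparability, and we do not determine the scheme
structure of $H_{g,G}$. Corollary \ref{cor2} is therefore a topological form of Murphy's law; we do not prove
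the law in the scheme-theoretic sense of Vakil \cite{vakil}.

\subsection{}\label{intro4}
Theorem \ref{main} comes from the computation of a family of Hurwitz spaces \eqref{explicit}.
Let $q$ be a large power of $p$. To a map $B\colon \mF_q^r\times \mF_q^r\to \mF_q^e$, linear in the first
variable and semilinear in the second, we attach a $p$-group $P$ of class at most two and the group
$G=P\rtimes \mF_q^\times$. For a suitable $g$, the group is so large relative to the genus that every
$G$-curve is an Artin-Schreier cover of a line on which $\mF_q^r$ acts by translations. The conductors of
this cover are read off two monomials. The genus forces the coefficient of the first one to vanish, which
gives the equations $B(u^q,u)=0$ on a point $u$ of Drinfeld's half-space. The action of $\mF_q^\times$
removes all other parameters. Finally, we show that equations of this shape describe arbitrary schemes.

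Several ingredients are borrowed. The curves are fiber products of those of van der Geer and van der Vlugt
\cite{gv}, and the action of $P$ is a big action in the sense of Lehr, Matignon and Rocher \cite{lm,mr}.
That Frobenius-twisted bilinear equations govern the last ramification jump is part of Abrashkin's theory
\cite{abrashkin}, and is central in \cite{gs}. The duality \ref{moore} is classical (cf.\ \cite{elkies}).
The idea of breaking a polynomial system into elementary relations goes back to von Staudt and Mn\"ev
\cite{mnev}. Our contribution is a choice of $G$ and $g$ for which these equations describe the entire
moduli space, together with their universality.

\subsection{}
Section \ref{groups} introduces the groups and the curves, and computes the conductors.
In \S\ref{classif}, we classify the $G$-curves of genus $g$ over an algebraically closed field.
Section \ref{special} shows that the classification respects specialization, which completes the proof of
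\ref{explicit}. Theorem \ref{main} and its corollaries are deduced in \S\ref{proofs}.

\section*{Notation and conventions}

\subsection{}\label{not1}
A $G$-curve over an $\mF_p$-scheme is a smooth proper curve with geometrically connected fibers, equipped
with an action of $G$ that is faithful on each fiber. The stack $H_{g,G}$ of $G$-curves of genus $g\geq 2$
is taken over $\mF_p$. Since automorphism schemes of such curves are finite and unramified
(\cite{dm} 1.11), $H_{g,G}$ is finite over the stack $\cM_g$. If its geometric points have no non-trivial
automorphisms, it is an algebraic space, finite over the coarse space of $\cM_g$, and hence a quasi-projective
scheme. A universal homeomorphism of $\mF_p$-schemes induces an isomorphism of perfections (\cite{bs} 3.8).

\subsection{}\label{not2}
The letter $\Omega$ denotes an algebraically closed field of characteristic $p$. Every $\phi\in \Omega[T]$
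can be written $\phi_0+\psi^p-\psi$, with a unique $\phi_0$ whose exponents are all prime to $p$.
One obtains $\phi_0$ by deleting the constant term and replacing $cT^{np^i}$, where $p\nmid n$,
by $c^{1/p^i}T^n$. We put $\cond(\phi)=\deg(\phi_0)$, and $\cond(\phi)=0$ if $\phi_0=0$.
The conductor of a sum is at most the larger of the two conductors, with equality if they differ.

\subsection{}\label{not3}
Let $q=p^f$, $F=\mF_q$ and $C=F^e$, and fix an embedding $F\to \Omega$. Powers of vectors are taken
coordinatewise, and a dot denotes the standard scalar product. Every $C$-torsor over $\mA^1_\Omega$ is
given by $z^q-z=\Phi(T)$ with $\Phi\in \Omega[T]^e$. One can choose $\Phi$ with no exponent divisible
by $q$, and it is then unique. For $\lambda\in F^e$, the character $c\mapsto \Tr_{F/\mF_p}(\lambda\cdot c)$
corresponds to the cover $s^p-s=\lambda\cdot \Phi$. The torsor is connected if and only if
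$\cond(\lambda\cdot\Phi)>0$ for all $\lambda\neq 0$. In this case, the conductor-discriminant formula
(\cite{serre} VI \S3) gives, for its smooth compactification $Y$,
\begin{equation}\label{genus}
2g(Y)=\sum_{\lambda\neq 0}\bigl(\cond(\lambda\cdot \Phi)-1\bigr).
\end{equation}

\section{The groups and their curves}\label{groups}

\subsection{}\label{data}
Until the end of \S\ref{special}, we fix integers $f\geq 4$, $r\geq 2$, $e\geq 1$, and put
\[
q=p^f,\qquad F=\mF_q,\qquad V=F^r,\qquad C=F^e,\qquad w=1+q/p.
\]
Note that $q>2p^2$ and $w<q-1$. We also fix vectors $\beta_{ij}\in C$ for $1\leq i,j\leq r$.
For an $F$-algebra $R$ and $y,y'\in R^r$, we put
\[
B(y,y')=\sum_{i,j} y_i\,(y'_j)^{q/p}\,\beta_{ij}\in R^e.
\]
This map is biadditive, and $B(y,y')^q=B(y^q,y'^q)$.

Let $P$ be the group with elements $\tau_{v,c}$ $(v\in V,\ c\in C)$, and let $G=P\rtimes F^\times$,
the laws being
\[
\tau_{v',c'}\tau_{v,c}=\tau_{v+v',\,c+c'+B(v,v')},\qquad
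\zeta\,\tau_{v,c}\,\zeta^{-1}=\tau_{\zeta v,\,\zeta^w c}\quad (\zeta\in F^\times).
\]
We identify $C$ with the subgroup of the $\tau_{0,c}$. It is central in $P$ and normal in $G$,
and $G/C=V\rtimes F^\times$. We define $g$ by
\begin{equation}\label{defg}
2g=(q^e-1)\,p\,q^{r-1}.
\end{equation}

\subsection{}\label{defU}
We call a vector with entries in an $F$-algebra {\em free} if every non-trivial $F$-linear combination
of its entries is invertible. We denote by $U_B$ the reduced locally closed subscheme of $\mA^r_F$ defined by
\begin{equation}\label{defUa}
u_1=1,\qquad B(u^q,u)=0,\qquad u \text{ and } B(u,u) \text{ are free}.
\end{equation}
We regard $U_B$ as an $\mF_p$-scheme. Thus a point of $U_B(\Omega)$ includes an embedding $F\to \Omega$.

\begin{teo}\label{explicit}
The stack $H_{g,G}$ is a scheme, and $H_{g,G}^\perf$ is isomorphic to $U_B^\perf$.
\end{teo}

The proof will be completed in \ref{pfexplicit}.

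\subsection{}\label{curve}
Let $R$ be an $F$-algebra and $u\in R^r$. We denote by $Y_u^\circ$ the closed subscheme of
$\mA^{1+r+e}_R$, with coordinates $(x,y,z)$, defined by
\begin{equation}\label{curvea}
y^q-y=xu,\qquad z^q-z=B(xu,y).
\end{equation}
The group $G$ acts on it by
\[
\tau_{v,c}(x,y,z)=(x,\,y+v,\,z+B(y,v)+c),\qquad \zeta(x,y,z)=(\zeta x,\,\zeta y,\,\zeta^w z).
\]
Indeed, $B(y,v)^q-B(y,v)=B(y^q-y,v)=B(xu,v)$. The function $x$ makes $Y^\circ_u$ a $P$-torsor over
$\mA^1_R$. Multiplying $u$ by a unit does not change the $G$-scheme $Y^\circ_u$ up to isomorphism.

\subsection{}\label{param}
Let $a\in R^r$. By Moore's determinant formula, $a$ is free if and only if the matrix
$(a_j^{q^i})$ $(0\leq i<r,\ 1\leq j\leq r)$ is invertible. Assume that this holds. The polynomial
\[
\pi(T)=\prod_{v\in V}(T-v\cdot a)=\sum_{i=0}^r c_iT^{q^i}
\]
is monic, and $c_0$ is a unit. There are unique polynomials
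$\ell_j(T)=\sum_{m=0}^{r-1}\ell_{jm}T^{q^m}$ such that $\ell_j(v\cdot a)=v_j$ for all $v\in V$;
the matrix $(\ell_{jm})$ is the inverse of the Moore matrix. We define $u=\delta(a)\in R^r$ by
$u_j=\ell_{j,r-1}^q$. The polynomial $\ell_j^q-\ell_j-u_j\pi$ is a combination of
$T,T^q,\dots,T^{q^{r-1}}$ that vanishes at $a_1,\dots,a_r$. Hence it is zero, and we get
\begin{equation}\label{parama}
\ell_j^q-\ell_j=u_j\pi,\qquad \ell_{j0}=-c_0u_j.
\end{equation}
For a unit $\alpha$ of $R$, we have $\delta(\alpha a)=\alpha^{-q^r}\delta(a)$.

Let $V\rtimes F^\times$ act on the affine line by $T\mapsto \zeta T+v\cdot a$. The map
$T\mapsto (\pi(T),\ell(T))$ to $Y^\circ_u/C$ is equivariant. It is an isomorphism, being a morphism of
$V$-torsors over the $x$-line. Therefore $Y^\circ_u$ is the $C$-torsor over the $T$-line given by
\begin{equation}\label{paramb}
z^q-z=\Phi_u(T),\qquad \Phi_u(T)=\pi(T)\,B(u,\ell(T)).
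\end{equation}

\begin{lem}\label{moore}
If $R$ is perfect, $\delta$ is a bijection from the set of free vectors of $R^r$ onto itself.
\end{lem}

For $a,b\in R^r$, consider the relations
\begin{equation}\label{moorea}
b\cdot a^{q^i}=0\quad (0\leq i\leq r-2),\qquad b\cdot a^{q^{r-1}}=1.
\end{equation}
If they hold, the matrix with entries $b^{q^{-i}}\cdot a^{q^j}=(b\cdot a^{q^{i+j}})^{q^{-i}}$
$(0\leq i,j<r)$ has zeros above the antidiagonal and ones on it. So $a$ and $b$ are both free.
If $a$ is free, the unique solution $b$ of \eqref{moorea} is $\delta(a)^{1/q}$. If $b$ is free, taking the
$q^i$-th root of the $i$-th relation gives an invertible linear system for $a$. The lemma follows.

\begin{prop}\label{conductor}
Fix an embedding $F\to\Omega$, a free vector $u=\delta(a)\in \Omega^r$ and $\lambda\in F^e$.

{\rm (i)}\ If $\lambda\cdot B(u^q,u)\neq 0$, then $\cond(\lambda\cdot\Phi_u)=1+q^r/p$.

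{\rm (ii)}\ If $\lambda\cdot B(u^q,u)=0$, then $\cond(\lambda\cdot\Phi_u)\leq 1+pq^{r-1}$, with equality
if and only if $\lambda\cdot B(u,u)\neq 0$.

{\rm (iii)}\ If $h\in \Omega[x]$ has conductor $n\geq 2$, then $h(\pi(T))$ has conductor $1+(n-1)q^r$.
\end{prop}

We have
\[
\lambda\cdot\Phi_u=\sum_{i=0}^r\sum_{m=0}^{r-1}c_id_m\,T^{q^i+q^{m+1}/p},\qquad
d_m=\sum_{j,j'}(\lambda\cdot\beta_{jj'})\,u_j\,\ell_{j'm}^{q/p}.
\]
The definition of $u$ and \eqref{parama} give
\[
d_{r-1}^q=\lambda\cdot B(u^q,u),\qquad d_0=(-c_0)^{q/p}\,\lambda\cdot B(u,u).
\]
The prime-to-$p$ part of the exponent $q^i+q^{m+1}/p$ is $1+q^{m+1-i}/p$ if $i\leq m$, and
$1+pq^{i-m-1}$ if $i>m$. Since $q>p^2$, its largest value is $1+q^r/p$, reached only for
$(i,m)=(0,r-1)$. Its second largest value is $1+pq^{r-1}$, reached only for $(i,m)=(r,0)$.
As $c_0$ and $c_r$ are non-zero, this proves (i) and (ii).

For (iii), we may assume that $h$ has degree $n$. Write $h(\pi(T))=\phi_0+\psi^p-\psi$ as in \ref{not2};
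then $\deg(\psi)\leq nq^r/p\leq (n-1)q^r$. Differentiation gives $\phi_0'=c_0h'(\pi(T))+\psi'$,
which has degree $(n-1)q^r$. Since the exponents of $\phi_0$ are prime to $p$, its degree is $1+(n-1)q^r$.

\subsection{}\label{defY}
Let $u\in U_B(\Omega)$. By \ref{conductor}(ii), we have $\cond(\lambda\cdot\Phi_u)=1+pq^{r-1}$ for
every $\lambda\neq 0$. So $Y^\circ_u$ is connected. By \eqref{genus}, its smooth compactification $Y_u$
is a $G$-curve of genus $g$.

\section{Classification of the $G$-curves}\label{classif}

\begin{prop}\label{class}
The map $u\mapsto Y_u$ is a bijection from $U_B(\Omega)$ onto the set of isomorphism classes of $G$-curves
of genus $g$ over $\Omega$. These $G$-curves have no non-trivial automorphisms.
\end{prop}

The proof is given in \ref{pfclass}, after two lemmas. We fix a $G$-curve $Y$ of genus $g$ over $\Omega$
and put $L=Y/C$. We will use repeatedly the inequalities
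\begin{equation}\label{small}
2g<pq^{e+r-1}<\frac{q^{e+r}}{2p}.
\end{equation}

\begin{lem}\label{line}
{\rm (i)}\ The curve $L$ is a projective line. It has a coordinate $T$, unique up to a scalar, in which
$G/C$ acts by $T\mapsto \chi(\zeta)T+\chi(v)\cdot a$, where $\chi\colon F\to\Omega$ is a field embedding
and $a\in\Omega^r$ is free with respect to $\chi$.

{\rm (ii)}\ The morphism $Y\to L$ is \'etale outside $T=\infty$.
\end{lem}

(i) The abelian group $V$, of order $q^r$, acts faithfully on $L$. Let $g'$ be the genus of $L$.
Nakajima \cite{nakajima} proved that, in any characteristic, an abelian group of automorphisms of a curve of
genus $g'\geq 2$ has order at most $4g'+4$. The Hurwitz formula and \eqref{small} give $2g'-2<pq^{r-1}$.
So $g'\geq 2$ would imply $q^r<2pq^{r-1}+8$, which is false. If $g'=1$, the translations in $V$ form a group
of order at most $p$, and the quotient has order at most $8$; this is also impossible. Hence $g'=0$.

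The $p$-group $V$ has a unique fixed point on $L$, which we take as $\infty$, and acts by translations
$T\mapsto T+\iota(v)$. The group $F^\times$ fixes $\infty$. Being cyclic of order prime to $p$, it has exactly
one other fixed point, which we take as $0$. It then acts by a character $\chi$, and
$\iota(\zeta v)=\chi(\zeta)\iota(v)$. As $\iota$ is additive and injective, $\chi$ extends by zero to
a field embedding, for which $\iota$ is linear.

(ii) The branch locus is stable under $V$. If it contains a finite point, it contains at least $q^r$ of them.
A point with inertia group $I\neq 0$ has different exponent at least $2(|I|-1)\geq |I|$.
We would get $2g-2\geq q^e(q^r-2)$, contrary to \eqref{small}.

\begin{lem}\label{lift}
Regard $\Omega$ as an $F$-algebra by $\chi$, and put $u=\delta(a)$. The inverse image $Y^\circ$ in $Y$
of the affine $T$-line is $G$-isomorphic to $Y^\circ_u$.
\end{lem}

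Let $S'$ be the $x$-line minus the origin, where $x=\pi(T)$, and let $S=S'/F^\times$. The curves $Y^\circ$
and $Y^\circ_u$ restrict to $G$-torsors over $S$ with the same quotient by $C$. So they are given by
homomorphisms $\rho,\rho_u\colon \pi_1(S)\to G$ that agree modulo $C$. We write $\rho=\gamma\rho_u$,
where $\gamma$ is a continuous $1$-cocycle with values in $C$. It suffices to show that $\gamma$ is a
coboundary, for then $\rho$ and $\rho_u$ are conjugate. Since $S'\to S$ has degree prime to $p$, it is enough
to show that $\gamma$ vanishes on $\pi_1(S')$.

As $C$ is central in $P$, the restriction of $\gamma$ to $\pi_1(S')$ is a homomorphism, and it is
$F^\times$-equivariant. It is unramified at $x=0$, because $Y^\circ$ and $Y^\circ_u$ are both \'etale over
the $x$-line. It thus corresponds to a unique $h\in\Omega[x]^e$ with no exponent divisible by $q$, and
equivariance means that $h(\zeta x)=\zeta^wh(x)$ for $\zeta\in F^\times$. The $C$-torsor $Y^\circ$ over the
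$T$-line is given by
\[
z^q-z=\Phi_u(T)+h(\pi(T)).
\]

Suppose that $h=\sum_j h_jx^j$ is not zero, and let $n$ be the largest prime-to-$p$ part of its exponents.
These exponents are congruent to $w$ modulo $q-1$. For $0\leq i<f$, we have $0<p^i<w<q-1$, so $p^i$ is not
an exponent of $h$. Hence $n\geq 2$. For $\lambda\in F^e$, the conductor of $\lambda\cdot h$ is $n$ unless
\[
\sum_{i=0}^{f-1}(\lambda\cdot h_{np^i})^{1/p^i}=0.
\]
By the linear independence of the $f$ embeddings of $F$ in $\Omega$, this equation defines a proper subgroup
of $F^e$. For $\lambda$ outside this subgroup, \ref{conductor} shows that
$\lambda\cdot(\Phi_u+h\circ\pi)$ has conductor at least $1+q^r$. All terms of \eqref{genus} are
non-negative, since $Y$ is connected. Therefore $2g\geq q^{e+r}/2$, contrary to \eqref{small}.

\subsection{}\label{pfclass}
We now prove \ref{class}. After rescaling $T$, we may assume that $u_1=1$ in \ref{lift}.
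If $B(u^q,u)\neq 0$, then $\lambda\cdot B(u^q,u)\neq 0$ for at least half of the $\lambda\in F^e$.
By \ref{conductor}(i) and \eqref{genus}, we would have $2g\geq q^{e+r}/(2p)$, contrary to \eqref{small}.
So $B(u^q,u)=0$. By \ref{conductor}(ii), each of the $q^e-1$ terms of \eqref{genus} is now at most
$pq^{r-1}$, and \eqref{defg} forces equality in each. Thus $B(u,u)$ is free, $u$ belongs to $U_B(\Omega)$,
and $Y\simeq Y_u$.

By \ref{line}(i), the $G$-curve determines $\chi$, and determines $a$ up to a scalar. Hence it determines
the point $u$ of $U_B(\Omega)$. Finally, an automorphism of $Y$ commuting with $G$ induces an automorphism of
$L$ commuting with $V\rtimes F^\times$, which must be the identity. It therefore belongs to $C$ and is fixed
by $F^\times$. It is trivial because $0<w<q-1$.

\section{Specialization}\label{special}

\subsection{}
In this section, $R$ is a complete discrete valuation ring of characteristic $p$ with algebraically closed
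residue field, and $K$ is its fraction field. A bar denotes reduction modulo the maximal ideal.
We allow ourselves to replace $K$ by a finite extension.

\begin{prop}\label{reduction}
Let $u\in U_B(K)$. The $G$-curve $Y_u$, defined over an algebraic closure of $K$, extends to a $G$-curve over
$R$ after a finite extension of $K$ if and only if $u\in U_B(R)$. In this case, the special fiber is $Y_{\ou}$.
\end{prop}

We may assume that the smooth curve $Y_u$ and the vector $a=\delta^{-1}(u)$ are defined over $K$.

Suppose that $u\in U_B(R)$. By \ref{moore}, applied to $R^\perf$, the vector $a$ lies in $R^r$ and is free.
So $Y^\circ_u$ is a $C$-torsor over the $T$-line $\mA^1_R$. Let $\cY$ be the normalization of $\mP^1_R$ in
$Y^\circ_u$. It carries an action of $G$, and it is finite and flat over $\mP^1_R$. Its special fiber has no
embedded points and contains $Y^\circ_{\ou}$ as a dense open subscheme. This fiber is therefore integral, with
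normalization $Y_{\ou}$. Its arithmetic genus is $g$ by flatness, and so is its geometric genus. Hence it is
smooth, and $\cY$ is the required $G$-curve.

Conversely, let $\cY$ be a $G$-curve over $R$ with generic fiber $Y_u$, and put $\cL=\cY/C$. This is a normal
scheme, proper and flat over $R$, with generic fiber $\mP^1_K$. Since $C$ acts faithfully on the special fiber
of $\cY$, the morphism $\cY\to\cL$ is \'etale at the generic point of that fiber. So the special fiber of $\cL$
is integral, and $G/C$ acts faithfully on it. It has arithmetic genus $0$, whence $\cL\simeq\mP^1_R$.

The group $G/C$ acts by affine transformations on the complement of the closure of $\infty$ in $\cL$.
By averaging, $F^\times$ fixes a section of this affine line. Consequently $\alpha T$ is a coordinate on it
for some $\alpha\in K^\times$. The vector $\alpha a$ lies in $R^r$, and it is free because $V$ acts faithfully
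on the special fiber. By \ref{moore}, $\delta(\alpha a)=\alpha^{-q^r}u$ is a free vector of $R^r$.
As $u_1=1$, we conclude that $\alpha$ is a unit and that $u$ is a free vector of $R^r$.

By normality, the restriction of $\cY$ to $\mA^1_R$ is the \'etale cover $Y^\circ_u$. Hence $Y^\circ_{\ou}$
is connected and has genus $g$. We have $B(\ou^q,\ou)=0$, so \ref{conductor}(ii) and \eqref{genus} show, as in
\ref{pfclass}, that $B(\ou,\ou)$ is free. Thus $u\in U_B(R)$, and the special fiber of $\cY$ is $Y_{\ou}$.

\subsection{}\label{pfexplicit}
We now prove theorem \ref{explicit}. By \ref{class} and \ref{not1}, $H_{g,G}$ is a quasi-projective scheme.
Let $\Gamma$ be the subset of $H_{g,G}\times_{\mF_p}U_B$ formed by the images of the geometric points $(Y_u,u)$.

For an integral closed subscheme $W$ of $U_B$, consider $Y_u$ at a geometric generic point of $W$.
This $G$-curve, together with the open immersion of $Y^\circ_u$ into it, spreads out over a scheme of finite
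type dominating $W$. By noetherian induction, $\Gamma$ is the image of a scheme of finite type, so it is
constructible. By \ref{reduction}, it is stable under specialization. Hence it is closed, and we give it the
reduced structure.

Both projections $\Gamma\to H_{g,G}$ and $\Gamma\to U_B$ are bijective on $\Omega$-points for every $\Omega$,
by \ref{class}. They satisfy the valuative criterion of properness, by \ref{reduction}. They are therefore
finite universal homeomorphisms, which proves the theorem.

\begin{remas}
(i)\ Take $e=1$ and $B(y,y')=\sum_i y_i(y'_i)^{q/p}$. Then $U_B$ is an open subscheme of the Fermat
hypersurface of degree $p+1$ in $\mP^{r-1}_F$.

(ii)\ By the proof of \ref{conductor}, each cover $s^p-s=\lambda\cdot\Phi_u$ has the form $s^p-s=TA(T)$
with $A$ additive. These curves are supersingular \cite{gv}, hence so are all the curves $Y_u$.
\end{remas}

\section{Proofs of theorem \ref{main} and its corollaries}\label{proofs}

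\begin{prop}\label{encode}
Let $X$ be a reduced $k$-scheme of finite type and $\eta$ a non-closed point of $X$. There exist data as
in \ref{data}, with $F\subset k$, such that $U_B\otimes_Fk$ is isomorphic to an open neighborhood of $\eta$.
\end{prop}

The proof occupies \ref{enc1}--\ref{enc3}.

\subsection{}\label{enc1}
We may assume that $X$ is affine. Let $Z$ be the closure of $\eta$, and $z$ a closed point of $Z$.
Choose generators $\xi_0,\dots,\xi_d$ of the $k$-algebra $\co(X)$ whose ideal of relations is generated by
polynomials of degree at most $2$; it is enough to adjoin to any finite system of generators all their
monomials up to a large degree. Since $\dim(Z)>0$, we may number them so that $\xi_0$ is not constant on $Z$.
After adding constants, we may assume that $\xi_0(z)=0$ and that no $\xi_i$ vanishes at $\eta$.
Let $\nu\colon k(Z)^\times\to\mZ$ be a valuation centered at $z$. Then $\nu(\xi_0)>0$, and
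$\nu(\xi_i)\geq 0$ for all $i$. We now replace $X$ by the open subscheme where all $\xi_i$ are invertible.

Put $D=2p^2$ and $I=\{0,\dots,D-1\}^{d+1}$, and introduce the coordinates
\[
t_0=\xi_0,\qquad t_i=t_{i-1}^D\,\xi_i\quad (1\leq i\leq d)
\]
on the torus $\mG_m^{d+1}$. We have $\nu(t_i)\geq D\nu(t_{i-1})>0$. Hence the non-negative integers
$\nu(t^m)$, for $m\in I$, are pairwise distinct.

After multiplication by $(t_0\cdots t_{d-1})^{2D}$, each equation of $X$ becomes a polynomial of degree at most
$2D+2$ in each $t_i$. Since $D\geq p$ and $2D+2\leq (p+1)(D-1)$, each of its monomials can be written
$t^{pm+n}$ with $m,n\in I$. So $X$ is defined in the torus by finitely many equations of the form
\begin{equation}\label{enc1a}
\sum_{m,n\in I}\alpha_{mn}\,(t^m)^p\,t^n=0\qquad (\alpha_{mn}\in k).
\end{equation}

\subsection{}\label{enc2}
Introduce variables $u_m$ $(m\in I)$, and consider the following forms:
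\begin{align}
&\sum_{m,n}\alpha_{mn}u_m^pu_n && \text{for each equation \eqref{enc1a}},\label{enc2a}\\
&u_m^pu_n-u_0^pu_{pm+n} && \text{for } m,n\in I \text{ with } pm+n\in I.\label{enc2b}
\end{align}
We claim that their common zero locus in the torus $\{u\in\mG_m^I : u_0=1\}$ is the image of $X$ under the
closed immersion $t\mapsto (t^m)_{m\in I}$.

The image clearly lies in this locus. Conversely, let $u$ be a geometric point of the locus, and let $t_i$ be
its coordinate indexed by the $i$-th basis vector. By \eqref{enc2b}, we have $u_{pm}=u_m^p$ whenever $pm\in I$.
If the entries of $m$ are less than $p$ and $m=m'+m''$ with $m',m''\in I$, then $pm\in I$ and
\[
u_m^p=u_{pm'+pm''}=u_{m'}^p\,u_{pm''}=(u_{m'}u_{m''})^p.
\]
So $u_m=t^m$ for such $m$. Any $m\in I$ can be written $pm'+n$, where the entries of $n$ are less than $p$,
and then $u_m=u_{m'}^pu_n$. By induction on the sum of the entries, $u_m=t^m$ for all $m\in I$.
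The vanishing of \eqref{enc2a} now says that $t\in X$, which proves the claim.

\subsection{}\label{enc3}
Choose a basis $\sum_{m,n}\alpha^{(j)}_{mn}u_m^pu_n$ $(1\leq j\leq e)$ of the $k$-vector space spanned by the
forms \eqref{enc2a} and \eqref{enc2b}; we have $e\geq 1$. Choose $q=p^f$, with $f\geq 4$, such that $F=\mF_q$
contains all $\alpha^{(j)}_{mn}$ and
\[
q/p>\nu(t^m)\qquad\text{for all } m\in I.
\]
Put $r=|I|$, number $I$ starting with $0$, and define $\beta_{mn}=\bigl((\alpha^{(j)}_{mn})^{q/p}\bigr)_j\in F^e$.
The coordinates of $B(u^q,u)$ are the $(q/p)$-th powers of the forms in our basis. The entries of a free vector
are invertible, so \ref{enc2} identifies $U_B\otimes_Fk$ with the open subscheme of $X$ where $u=(t^m)$ and
$B(u,u)$ are free.

It remains to see that this open subscheme contains $\eta$. The vector $u$ is free at $\eta$ because its
entries have distinct valuations. For non-zero $\lambda\in F^e$, we have
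\[
\lambda\cdot B(u,u)=\sum_{m,n}(\lambda\cdot\beta_{mn})\,t^m\,(t^n)^{q/p}.
\]
The coefficients $\lambda\cdot\beta_{mn}$ are not all zero, since our forms are linearly independent.
By the choice of $q$, the integers $\nu(t^m)+(q/p)\nu(t^n)$, for $(m,n)\in I^2$, are pairwise distinct.
So the sum does not vanish at $\eta$, and \ref{encode} is proved.

\subsection{}
We now prove theorem \ref{main}. We may assume $X$ reduced. Take the data given by \ref{encode}, and put
$U=U_B\otimes_Fk$. The group $G$ is solvable, and by \ref{explicit}, $H_{g,G}$ is a scheme with
\[
(H_{g,G}\otimes k)^\perf\simeq \coprod_{\chi\colon F\to k}(U_B\otimes_{F,\chi}k)^\perf.
\]
Each $U_B\otimes_{F,\chi}k$ is a Frobenius twist of $U$. It receives from $U$ an iterated relative Frobenius
morphism, which is a universal homeomorphism over $k$. The theorem follows.

\subsection{}
Corollary \ref{cor1} is the case where $\eta$ is the generic point of $X$. For \ref{cor2}, we apply
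\ref{encode} to $X_{\rm red}\times\mA^1$ and the generic point of $\{x\}\times \mA^1$. The resulting open
subscheme $U$ contains a closed point $u=(x,s_0)$. As $H_{g,G}$ is a scheme, the deformation ring $R$ of $Y_u$
is the completed local ring of $H_{g,G}\otimes k$ at $Y_u$. The two finite universal homeomorphisms of
\ref{pfexplicit} remain so after extension of scalars to $k$ and passage to completed local rings.
Hence $R$, $\widehat{\co}_{U,u}$ and $\widehat{\co}_{X,x}[[s]]$ have the same perfection.

\end{document}
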